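\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\mathfrak{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} {\bf #2}}

\begin{document}

\title[Exponentially many stable solutions]{Exponentially many stable solutions to the Ginzburg-Landau equations}
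\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the periodic Ginzburg-Landau functional, without any pinning term, has at least $e^{cN}$ local minimizers with $N$ vortices in the London limit. This holds on a sequence of tori whose flux densities lie in any prescribed interval. The energy per vortex of these solutions exceeds that of the Abrikosov lattice by a fixed amount. The same count holds for the local minima of the London interaction of $N$ points, which gives for this model the exponential lower bound predicted by Stillinger. Starting from the sharp Fourier bounds recently obtained for the triangular lattice, we construct an immobile defect made of three dislocations. We then insert a positive density of such defects in exponentially many ways. No nondegeneracy of the dislocation cores is assumed.
\end{abstract}
\maketitle

\section{Introduction}

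Let $\T=\R^2/\Gamma$ be a flat torus and $N$ a positive integer. This paper counts local minimizers of the Ginzburg-Landau functional
\begin{equation}\label{GL}
G_\e(\psi,A):=\frac12\int_{\T}|(\nabla-iA)\psi|^2+|\curl A-h_{ex}|^2+\frac{(1-|\psi|^2)^2}{2\e^2}.
\end{equation}
The order parameter $\psi$ is a section of a Hermitian line bundle of degree $N$ over $\T$, and $A$ is a connection. In other words, $(\psi,A)$ is periodic up to gauge, with $N$ flux quanta per period. Lengths are measured in units of the penetration depth, and $2\pi N/|\T|$ is the flux density. Since the flux is fixed, the applied field $h_{ex}$ changes $G_\e$ by a constant, and we set it to zero. As $\e\to0$ the vortices are located by the vorticity
$$\mu(\psi,A):=\curl\,(i\psi,(\nabla-iA)\psi)+\curl A .$$

In a bounded domain, branches of stable solutions with a prescribed number $N$ of vortices were found by Serfaty \cite{Se} for bounded $N$, and by Sandier and Serfaty \cite[Chap.~11]{Book} for slowly diverging $N$. Contreras and Serfaty \cite{CS} reached $N\sim|\log\e|$, and Contreras and Jerrard \cite{CJ} reached a power of $1/\e$. Each of these works minimizes the energy among configurations with $N$ vortices, and so produces one solution for each $N$. In \cite{CS} the vortices are shown to minimize asymptotically the renormalized energy of \cite{SS}, as those of global minimizers do. The conjecture that the triangular Abrikosov lattice minimizes this energy is proved in the recent preprints \cite{OAI,MS}.

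This leaves open a basic question about stable solutions. Once $N$ is given, does stability force the vortices to be nearly in their ground state, and if not, how many stable arrangements are there? For systems of $N$ interacting particles at fixed density, Stillinger \cite{St} argued that the number of local minima grows exponentially in $N$. The same growth is suggested by computations on Thomson's problem \cite{EH}. Rigorous lower bounds are scarce. Cl\'ement and Steinerberger \cite{ClSt} obtain $e^{c\sqrt N}$ critical points for certain Riesz energies on the torus. Hudson and Ortner \cite{HO1,HO2} construct stable arrangements of screw dislocations in anti-plane models, where the atoms are tied to a reference lattice, assuming that a single core is strongly stable.

We show that stability does not force the ground state, and that the number of stable solutions is at least exponential in $N$.

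\subsection{Statement of main result}

We identify a set of $N$ distinct points of $\T$ with a periodic set $X\subset\R^2$, and write $\nu_X=\sum_{p\in X}\delta_p$. Its London energy is
$$H(X):=\frac12\sum_{p\in X/\Gamma}\ \sum_{p'\in X\setminus\{p\}}K_0(|p-p'|),$$
where $K_0$ is the modified Bessel function. Let $H_\triangle$ be the London energy per point of the triangular lattice of density $N/|\T|$.

\begin{definition}
A \emph{valley} of $H$ is a nonempty, compact, translation invariant set $\cS$ of configurations such that $H$ is constant on $\cS$ and strictly larger on the rest of a neighborhood of $\cS$.
\end{definition}

\begin{theorem}\label{main}
Let $I\subset(0,\infty)$ be an open interval. There are $c>0$ and $N_0$ such that for each $N=4^KN_0$, $K\geq0$, there is a flat torus $\T$ with $2\pi N/|\T|\in I$ for which the following holds.
\begin{enumerate}
\item[(i)] $H$ has at least $e^{cN}$ pairwise disjoint valleys.
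\item[(ii)] On each of these valleys, $H\geq N(H_\triangle+c)$.
\item[(iii)] For each of these valleys $\cS$ and every $\e<\e_0(N)$, the functional $G_\e$ has a local minimizer $(\psi_\e,A_\e)$ such that, as $\e\to0$,
\begin{gather*}
\min_{X\in\cS}\|\mu(\psi_\e,A_\e)-2\pi\nu_X\|_{(C^{0,1}(\T))^*}\to0,\\
G_\e(\psi_\e,A_\e)=\pi N|\log\e|+2\pi H(\cS)+N\gamma_0+o(1),
\end{gather*}
where $\gamma_0$ is a universal constant.
\end{enumerate}
In particular, for small $\e$ the Ginzburg-Landau equations have at least $e^{cN}$ stable solutions with $N$ vortices, no two of which are related by a gauge transformation and a translation.
\end{theorem}

The tori do not degenerate: their shape is as close as we wish to that of the hexagonal torus. The torus is chosen by the proof, however, so we do not reach every flux density or every $N$. We also give no estimate of $\e_0(N)$. Bounded domains, and the unscreened logarithmic interaction that governs the regime of \cite{CS}, are not treated.

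Apart from classical results, the proof uses one external input, the sharp Gaussian minorants of the preprint \cite{OAI}. Their construction is computer-assisted. What we need from it is stated in Theorem \ref{thOAI}.

\subsection{The local minimization method}

The natural plan is to place defects in the Abrikosov lattice at $cN$ sites, with two choices at each site. It meets two obstacles.

First, a defect might slide through the lattice at no cost, and we know of no way to exclude this for a vacancy or for a single dislocation. A dislocation, however, moves across its glide line only by exchanging particles with its surroundings. Thus the number of particles inside a loop around it, which is locally constant, measures one of its coordinates. We take three dislocations whose glide lines form a triangle, and let their elastic interaction fix the three remaining coordinates. The cores are found by minimization and are never computed.

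Second, the strain created by a defect decays like $|x|^{-2}$, which is not integrable. A positive density of defects could therefore produce a strain of order $\log N$. The cores may be degenerate and may rearrange in response to the strain, so we cannot arrange cancellations in advance. Instead we select the patterns by a pigeonhole argument, so that all blocks of a given size have almost the same energy as a function of the macroscopic strain. We then choose the strain, that is the torus, at a point where this function is touched from below by a paraboloid. These two choices force the cancellations.

The use of geometric rigidity \cite{FJM} to linearize around dislocations follows \cite{SZ}. The comparison of block energies across scales is inspired by \cite{AS}, and touching paraboloids are familiar from \cite{CC}. The passage from $H$ to $G_\e$ follows the scheme of \cite{KS}.

\medskip
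Section 2 writes $H$ as the mass of a nonnegative local energy. Section 3 defines the class in which the defect is sought and proves an upper bound. Section 4 shows that the minimizers lie in the interior of this class. Section 5 estimates the strain created by many defects, and Section 6 completes the proof.

\section{Preliminaries}

Fix $\lambda$ with $2\pi\lambda^2\in I$ and multiply all lengths by $\lambda$. The interaction becomes $U(x)=K_0(|x|/\lambda)$, and the relevant densities are close to one. Let $\La$ be the triangular lattice of covolume one and $a$ its minimal distance. The dual lattice is a rotation of $\La$. We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. We write $A\lesssim B$ for $A\le CB$; all constants may depend on $\lambda$.

\subsection{Splitting of the energy}

Put $\sigma=|x|^2/a^2$, also on the Fourier side. Let $\mathcal N$ be the set of positive integers congruent to $0,1,3,4,7$ or $9$ modulo $12$. It contains the values of $\sigma$ on $\La\setminus\{0\}$. Let $\Sigma_\rho=\{\operatorname{Re}\sigma>-\rho,\ |\operatorname{Im}\sigma|<\rho\}$.

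\begin{theorem}[\cite{OAI}]\label{thOAI}
There is a bounded linear map $\mathbf a\mapsto(H_1,H_2)$ from real $\ell^1\times\ell^1$ to pairs of bounded holomorphic functions on $\Sigma_1$, real on the real axis, with the following properties.
\begin{enumerate}
\item[(a)] The Fourier transform of $e^{-2\pi\sigma/5}H_1(\sigma)$ is $e^{-2\pi\sigma/5}H_2(\sigma)$.
\item[(b)] The map sending $\mathbf a$ to the values and first derivatives of $H_1,H_2$ on $\mathcal N$ is a Fredholm operator into $\ell^1$.
\item[(c)] For every $k\geq2.36$, some $\mathbf a$ gives $H_1(\sigma)\le k^{-1}e^{-k(\sigma-1)}$ and $H_2(\sigma)\ge0$ for $\sigma\geq0$. In both inequalities the two sides agree to first order on $\mathcal N$.
\end{enumerate}
\end{theorem}

This is the theorem on the normalized Gaussian Fourier pair in \cite[Section 2]{OAI}, together with the form of the pair given there. Item (b) restates the identities $\mathcal JH_1=a_1^+-Sa_2$ and $\mathcal JH_2=a_2^+-Sa_1$ of that section. There $\mathcal J$ is an invertible normalization of the values and derivatives, and $a^+$ omits three coordinates. The operator $S$ is compact because its rows decay exponentially.

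\begin{proposition}\label{calib}
We have $U=V+f$, with $V$ and $f$ real and radial, and:
\begin{enumerate}
\item[(i)] $V\geq0$ is real analytic away from $0$ and vanishes on $\La\setminus\{0\}$. Moreover $V(x)\gtrsim(|x|-a)^2$ for $|x|\le a+2\delta_0$, with some $\delta_0>0$.
\item[(ii)] $\hat f=|\hat\kappa|^2$ for a complex radial Schwartz function $\kappa$, and $\sum_{h\in\La}\kappa(x-h)=\hat\kappa(0)\neq0$ for all $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_*=2\pi/\sqrt3$. For $t=k+2\pi/5\geq t_*$ put $f_t=ke^{-k}e^{-2\pi\sigma/5}H_1$, so that $f_t\le e^{-t\sigma}$ and $\hat f_t\geq0$. Poisson summation for $f_t$ and for $x\cdot\nabla f_t$ gives
$$\|f_t\|_\infty=f_t(0)\le\hat f_t(0)=\sum_{h\in\La}t\sigma(h)e^{-t\sigma(h)}\lesssim te^{-t}.$$
Hence $e^{-2\pi\sigma/5}H_1$ is bounded on $\R^2$ uniformly in $k$. The data on $\mathcal N$ are uniformly bounded in $\ell^1$. By (b), the pair $(H_1,H_2)$ is bounded modulo a fixed finite-dimensional space, on which all norms are equivalent. So it is uniformly bounded on $\Sigma_1$.

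For $t<t_*$ put $t'=t_*^2/t$ and $f_t=e^{-t\sigma}-(t_*/t)\hat f_{t'}$. Then $\hat f_t=(t_*/t)(e^{-t'\sigma}-f_{t'})$, and the same signs and contacts hold. Since the pairs range in a normal family and the conditions on them are closed, we may choose $f_t$ measurably in $t$.

We have $U=\int_0^\infty e^{-t\sigma}e^{-c_\lambda/t}\frac{dt}{2t}$ with $c_\lambda>0$. Define $f$ by the same integral with $f_t$ in place of $e^{-t\sigma}$. For small $\rho$, the function $\hat f$ is holomorphic in $\sigma\in\Sigma_\rho$, with $|\hat f|\lesssim e^{-\operatorname{Re}\sigma}$ and $\hat f(0)>0$. In particular $f$ is Schwartz and real analytic, and $V=U-f\geq0$. For large $t$,
$$\partial_\sigma^2(e^{-t\sigma}-f_t)\geq(t^2-Ct)e^{-t}>0\quad\text{on }[0,1],$$
and $e^{-t\sigma}-f_t$ has a double zero at $\sigma=1$. This proves (i).

Shrink $\rho$ so that $\hat f>0$ on $(-\rho,0]$. The function $e^\sigma\hat f$ is bounded and holomorphic in $\Sigma_\rho$, and nonnegative on the real axis. Let $B$ be the Blaschke product of $\Sigma_\rho$ formed from its zeros above the axis and from its real zeros with half their multiplicity. Put $B^*(\sigma)=\overline{B(\bar\sigma)}$ and
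$$\hat\kappa=e^{-\sigma/2}B\,\big(e^\sigma\hat f/(BB^*)\big)^{1/2}.$$
Then $|\hat\kappa|^2=\hat f$ on the axis, and $\hat\kappa$ is Schwartz by Cauchy's estimates. It vanishes at the nonzero points of the dual lattice, which gives (ii).
\end{proof}

For a set $X\subset\R^2$ of polynomial growth, define the nonnegative measure
$$e_X:=\sum_{p\in X}\Big(\sum_{p'\in X\setminus\{p\}}V(p-p')\Big)\delta_p+|\kappa*(\nu_X-1)|^2\,dx .$$
For $N$ points on a torus, expanding the square gives
\begin{equation}\label{split}
2H(X)=e_X(\T)+N\big(2\hat f(0)-f(0)\big)-\hat f(0)|\T|.
\end{equation}
Let $\omega=c(1+|x|)^{-20}$ have integral one, and put
$$\de_X=\omega*e_X,\qquad E_X(O)=\int_O\de_X,\qquad E(X)=E_X(\R^2).$$
We have $\de_X(y)\le(1+|x-y|)^{20}\de_X(x)$ and $\#(X\cap B(x,1))^2\lesssim1+\de_X(x)$.

We call $X$ \emph{$n$-tempered} if $\de_X\lesssim n$ everywhere. If two $n$-tempered sets coincide in the $tn$-neighborhood of a set $O$ of diameter $O(n)$, with $t>0$ fixed, then their energies in $O$ differ by $o(1)$ as $n\to\infty$. This follows from the decay of $V,\kappa,\omega$, and we use it without further mention.

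\subsection{Regular points and holonomy}

Take $\delta_0$ small. A point $x\in\R^2$ is \emph{regular} for $X$ if, in $B(x,10)$, $X$ coincides with a rigid copy of $\La$ whose points have been moved by at most $\delta_0$.

\begin{lemma}\label{irreg}
There is $c_0>0$ such that $\de_X\geq c_0$ at every irregular point.
\end{lemma}

\begin{proof}
By the two bounds above and compactness, it suffices to show that $X$ is a rigid copy of $\La$ when $e_X=0$. In that case all distances in $X$ are at least $a$ and belong to the discrete zero set of $V$. Since $\kappa*\nu_X=\hat\kappa(0)$, the set $X$ has no large holes. Its Voronoi cells $C_p$ thus have finitely many shapes. By \cite{FT}, $|C_p|\geq1$, with equality only for the regular hexagon centered at $p$. The other cells, which we call bad, satisfy $|C_p|\geq1+c$.

Let $\chi=(1+|x/R|^2)^{-2}$, and let $S$ be the sum of $\chi(p)$ over the bad cells. The Fourier transform of $\nu_X-1$ vanishes near $0$, so $\sum\chi(p)=\int\chi+o(1)$ as $R\to\infty$. For any constant $c'$ it follows that
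$$cS\le\sum_p\chi(p)(|C_p|-1)=\sum_p\int_{C_p}\big(\chi(p)-\chi+c'\Delta\chi\big)+o(1).$$
Choose $c'$ to cancel the second moment of the hexagon. A hexagon then contributes $O(R^{-3}\chi(p))$, and a bad cell $O(R^{-1}\chi(p))$. Hence $cS\le CS/R+o(1)$, and there is no bad cell.
\end{proof}

In the regular region, nearest neighbors form a triangulation. Mapping its triangles affinely onto adjacent triangles of $\La$ defines locally a \emph{developing map} $\phi$, with $X=\phi^{-1}(\La)$. It is unique up to an orientation preserving symmetry of $\La$. Continuation around a loop changes it by such a symmetry, the \emph{holonomy} of the loop. By Proposition \ref{calib}(i), $\dist^2(\nabla\phi,SO(2))\lesssim\de_X$. The rigidity theorem of \cite{FJM} therefore gives, for a fixed Lipschitz domain $O$ and $\phi$ defined on $rO$,
\begin{equation}\label{FJM}
\min_{R\in SO(2)}\int_{rO}|\nabla\phi-R|^2\le C_O\,E_X(rO).
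\end{equation}

Consider a regular annulus of radius $r$, fixed aspect ratio and energy $E$, and apply \eqref{FJM} to overlapping half-annuli. The rotational part of the holonomy is within $C\sqrt E/r$ of the identity, so it is the identity if $r\gg\sqrt E$. The holonomy is then the translation by $\oint(\nabla\phi-R)$, which is $O(\sqrt E)$ by averaging over circles. It is trivial if $E$ is small.

\begin{lemma}\label{repair}
For each $M$ there is $\rho_M$ with the following property. A bounded set of irregular points $y$, each satisfying $E_X(B(y,\rho_M))\le M$, can be covered by disjoint discs of radius at most $\rho_M$, centered in the set, across which $\phi$ extends. In each disc $D$ the extension satisfies $\int_D\dist^2(\nabla\phi,SO(2))\lesssim E_X(D)$.
\end{lemma}

\begin{proof}
For each $y$ there is $\rho_y=100^j$, with $1\le j\le C(1+M)$, such that the annulus $\rho_y/10<|x-y|<10\rho_y$ has small energy. The annulus $\rho_y/5\le|x-y|\le5\rho_y$ is then regular, with trivial holonomy. Using \eqref{FJM}, interpolate between $\phi$ and a rigid motion inside $B(y,\rho_y)$. Select these discs in decreasing order of radius, discarding the points already covered. The selected discs are disjoint, because the annuli contain no irregular point.
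\end{proof}

We call the extended map \emph{repaired}. Estimate \eqref{FJM} and its consequences remain valid for it, with the energy taken on a slightly larger set.

\subsection{Linearization}

\begin{lemma}\label{CB}
There is an isotropic quadratic form $Q$ on $\R^{2\times2}$, comparable to $|\beta+\beta^T|^2$, with the following property. Let $O'\Subset O$ be squares. Let $X_n$ be $n$-tempered and equal to $\phi_n^{-1}(\La)$ in $nO$, where $\phi_n(x)=x-v_n(x/n)$ and $\nabla v_n\rightharpoonup\beta$ in $L^2(O)$. Suppose that $g_n(x):=\sup_{B(x,2)\cap nO}|\nabla\phi_n-\mathrm{Id}|$ satisfies $g_n\le\eta\le\delta_0$ and $\int_{nO}g_n^2\le G$. Then
$$\int_{O'}Q(\beta)-C\eta G-o(1)\le E_{X_n}(nO')\le CG+o(1).$$
If $\nabla v_n=\beta$ is a fixed smooth field, then $E_{X_n}(nO')\to\int_{O'}Q(\beta)$.
\end{lemma}

\begin{proof}
Write $\phi_n^{-1}=\mathrm{id}+u$, and define the nonnegative quadratic form
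$$Q_0(u)=\frac12\sum_{h\neq0}\nabla^2V(h)[u(h)-u(0)]^2+\int_{C_0}\Big|\sum_h\nabla\kappa(x-h)\cdot u(h)\Big|^2dx,$$
where $C_0$ is the Voronoi cell of $\La$ at $0$. By Proposition \ref{calib} and Taylor's formula, the $e_{X_n}$-mass of the image of $p+C_0$ is $Q_0(u(p+\cdot))$, up to an error $C\eta\,\omega*g_n^2$ evaluated on that image. The main term is at most $C\omega*g_n^2$. Points outside $nO$ contribute $o(1)$ in total. This gives the upper bound, and also the last assertion with $Q(\beta):=Q_0(x\mapsto\beta x)$.

For the lower bound, divide $O'$ into small squares $S$. By Jensen's inequality, the average of $Q_0(u(p+\cdot))$ over the sites in $nS$ is at least $Q_0$ of the average of the translates. The differences of that average, multiplied by $n$, converge to those of the linear map given by the mean of $\beta$ on $S$. We conclude by refining the squares.

The form $Q$ depends only on the symmetric part, by rotation invariance. It is coercive on that part since $V''(a)>0$. It has sixfold symmetry, hence is isotropic.
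\end{proof}

Let $X_n$ be $n$-tempered, with bounded energy in $nO'$ for each $O'\Subset O$. We say that $X_n$ has \emph{limit strain} $\beta$ in $O$ if the repaired developing maps can be written $\phi_n=x-v_n(x/n)$, with $\nabla v_n$ single-valued and $\nabla v_n\rightharpoonup\beta$ in $L^2_{loc}(O)$. Then $\beta$ is curl-free with periods in $\La$.

Along a subsequence, the rescalings of $\de_{X_n}dx$ and of $(\de_{X_n}+|\nabla\phi_n-\mathrm{Id}|^2)dx$ converge to Radon measures $\mathfrak m\le\tilde{\mathfrak m}$ on $O$. A region of small $\tilde{\mathfrak m}$-measure contains no repair for large $n$. There $g_n$ is uniformly small, because $\phi_n$ is affine on triangles of unit size. So for every $\eta$, Lemma \ref{CB} applies locally outside a locally finite set. Letting $\eta\to0$ gives
\begin{equation}\label{lsc}
\mathfrak m\geq Q(\beta)\,dx.
\end{equation}

\section{Local minimization class and energy upper bound}

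\subsection{The core energy}

Take $b\in\La\setminus\{0\}$. The set of $x$ outside a large fixed disc such that $x-\frac b{2\pi}\arg x\in\La$ has $\de_X\lesssim(1+|x|)^{-2}$, by the expansion in Lemma \ref{CB}. Fix $C_*$ such that, for $r\geq2$, its energy is at most $C_*\log r$ in $B(0,40r)$ and at most $C_*$ in $B(0,40r)\setminus B(0,20r)$. Put $M_0=200C_*$ and $M=10^4M_0$.

A \emph{ring} of size $r$ at $x$ is an annulus $B(x,40r)\setminus B(x,20r)$ of energy at most $M$, where $r\geq r_M$ is large. Its holonomy is that of any concentric circle of radius between $22r$ and $38r$ which stays at distance more than $\rho_M$ from the irregular points. By Lemma \ref{repair} this does not depend on the circle, and it is a translation of length $O(\sqrt M)$. The ring is \emph{charged} if this translation is nonzero. Define
$$m(r):=\inf\big\{E_X(B(0,40r)):\ \de_X\le r,\ X\text{ has a charged ring of size $r$ at }0\big\}.$$
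Then $0\le m(r)\le C_*\log r$. Since $m(r)-2C_*\log r\to-\infty$, there are infinitely many dyadic $n$ such that
\begin{equation}\label{record}
m(r)\geq m(n)-2C_*\log(n/r)\qquad\text{for all dyadic }r\in[r_M,n].
\end{equation}
From now on $n$ runs through these values.

Choose $X_n^*$ attaining $m(n)$ up to $1$. After rotating these sets and passing to a subsequence, they have a limit strain in $\{22<|x|<38\}$, with a fixed period $b_1\in\La\setminus\{0\}$. Let $b_2,b_3$ be the rotations of $b_1$ by $2\pi/3$ and $4\pi/3$.

\subsection{Three dislocations}

We recall some facts from plane elasticity \cite{HL,CL}. The strain $\beta_b$ of an edge dislocation is homogeneous of degree $-1$. It satisfies $\curl\beta_b=b\delta_0$ and $\int Q(\beta_b,\nabla g)=0$ for all test functions $g$, where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. For distinct $\zeta_1,\zeta_2,\zeta_3$ put
$$\beta^\zeta=\sum_j\beta_{b_j}(\cdot-\zeta_j),\qquad\Omega_s(\zeta)=\R^2\setminus\bigcup_jB(\zeta_j,s).$$
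As $\sum b_j=0$, the field $\beta^\zeta$ decays like $|x|^{-2}$. Let $v^\zeta$ be its multivalued primitive that vanishes at infinity. As $s\to0$,
\begin{gather}
\int_{\Omega_s(\zeta)}Q(\beta^\zeta)=c_1\log\frac1s+c_2+\cW(\zeta)+o(1),\label{renorm}\\
\cW(\zeta)=-c_3\sum_{i<j}\Big(b_i\cdot b_j\log|\zeta_i-\zeta_j|+(b_i\times e_{ij})(b_j\times e_{ij})\Big).\nonumber
\end{gather}
Here $e_{ij}$ is the unit vector along $\zeta_i-\zeta_j$. The constants do not depend on $\zeta$, and $c_3>0$.

\begin{lemma}\label{pinwheel}
Let $z_1,z_2,z_3$ be the equilateral triangle centered at $0$ with $z_j-z_{j-1}=Lb_j/|b_j|$. If $L$ and then $A_0$ are large, all minimizers of
$$\cW_0(\zeta):=\cW(\zeta)+A_0\sum_j\big(b_j\times(\zeta_j-z_j)\big)^2$$
on $\prod_j\bar B(z_j,110)$ lie in $\prod_jB(z_j,1)$.
\end{lemma}

\begin{proof}
It suffices to show that $z$ is a strict local minimum of $\cW$ on the glide lines $\zeta_j=z_j+t_jLb_j/|b_j|$. Indeed, dilations change $\cW$ by a constant, and as $A_0\to\infty$ the minimizers approach these lines.

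Consider the pair $(j-1,j)$, with the real axis along $b_j$. Write
$$(\zeta_j-\zeta_{j-1})/L=re^{i\theta}=1+x+iy,\qquad x=t_j+\tfrac12t_{j-1},\quad y=\tfrac{\sqrt3}2t_{j-1}.$$
Up to a positive factor and an additive constant, the energy of the pair is
\begin{align*}
\log r+\cos\big(2\theta+\tfrac{2\pi}3\big)+\tfrac12&=x-\sqrt3y-\tfrac12x^2+\sqrt3xy+\tfrac32y^2+O(|t|^3)\\
&=t_j-t_{j-1}-\tfrac12t_j^2+t_jt_{j-1}+\tfrac74t_{j-1}^2+O(|t|^3).
\end{align*}
The sum over $j$ is $\frac34\sum t_j^2+\frac12(\sum t_j)^2+O(|t|^3)$.
\end{proof}

\subsection{The class}

Let $X_n^0$ be the set of $x$ with $x-v^z(x/n)\in\La$, outside discs of a large fixed radius around the points $nz_j$. Let $Y_n$ be its part outside the discs $B(nz_j,100n)$. Fix $p_n\in Y_n$ with $|p_n|\le Ln$, and a small $\delta>0$. The class $\cC_n$ consists of the labelled configurations
$$X=(\mathrm{id}+w)(Y_n)\cup Z_1\cup Z_2\cup Z_3$$
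with the following properties. The map $w:Y_n\to\R^2$ vanishes at $p_n$, and its nearest-neighbor differences satisfy $|Dw|\le\delta$ and $Dw\in\ell^2$. Each $Z_j$ is a finite subset of $\bar B(nz_j,101n)$. Coincident points are given infinite energy.

If $\delta$ is small in terms of $L$ and $\delta_0$, all points outside the discs $B(nz_j,102n)$ are regular, and the holonomy around the $j$-th disc is the translation by $-b_j$. The function $V$ controls the elongation of each edge. Korn's inequality therefore gives, for small $\delta$,
\begin{equation}\label{korn}
\|Dw\|_{\ell^2}^2\lesssim1+E(X).
\end{equation}
The same argument applies to the exterior of larger discs. The right side is then replaced by the energy of $X$ plus $\int|\beta^z|^2$, both taken over the corresponding exterior region.

We minimize over $\cC_n$ the functional
$$\mathcal F_n(X):=E(X)+\frac{A_0}{n^2}\sum_jk_j^2,\qquad k_j:=\#Z_j-\#\big(X_n^0\cap B(nz_j,100n)\big).$$
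The penalty is locally constant, so it does not affect local minimality. The minimum is attained, by \eqref{korn} and Fatou's lemma. Competitors are provided by the next lemma.

\begin{lemma}\label{glue}
Let $0<s\le35$ and $\zeta'_j\in\bar B(z_j,1)$. Let $X_n^j$ have limit strain $\beta_j$ near the circle $|x|=s$, and suppose that this circle is $\tilde{\mathfrak m}$-null for each $j$. Let $\beta'\in L^2$ be curl-free in a neighborhood of $\Omega_s(\zeta')$. Assume that $\beta'=\beta_j(\cdot-\zeta_j')$ near $\partial B(\zeta'_j,s)$, and that $\beta'=\beta^{\zeta'}$ outside the discs $B(z_j,50)$. Then there are $X_n'\in\cC_n$ with
$$E(X_n')\le\sum_jE_{X_n^j}(B(0,sn))+\int_{\Omega_s(\zeta')}Q(\beta')+o(1).$$
In $B(n\zeta_j',(s-o(1))n)$ the set $X_n'$ is a translate of $X_n^j$ by $n\zeta_j'+O(1)$. Its energy outside these discs is bounded.
\end{lemma}

\begin{proof}
Fix a small $t>0$. Approximate $\beta'$ in $L^2$ by a smooth curl-free field $\beta''$, equal to $\beta^{\zeta'}$ outside the discs $B(z_j,60)$. Let $v',v''$ be the primitives that vanish at infinity.

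Translate $X_n^j$ by $n\zeta'_j$. A further bounded translation adjusts the additive constant in its map $v_n$ modulo $\La$. We may thus assume $v_n\to v'$ in $L^2$ near the circle. The periods agree, so $v_n-v''$ is single-valued. Let $\chi$ go from $1$ to $0$ across the annulus $s-t<|x-\zeta'_j|<s$. Keep $X_n^j$ inside the inner circle. Outside it take the set
$$\{x:\ x-(v''+\chi(v_n-v''))(x/n)\in\La\}.$$

On the $t$-neighborhood $O_t$ of the annulus, the limit of $\int g_n^2$ is at most a constant times
$$\tilde{\mathfrak m}(\bar O_t)+\int_{O_t}|\beta''|^2+t^{-2}\int_{O_t}|v'-v''|^2.$$
This is as small as we wish if we choose $t$ first and then $\beta''$. It also controls $\sup g_n^2$. We apply Lemma \ref{CB} on a covering by squares, use the decay of $\beta^{\zeta'}$ at infinity, and take a diagonal sequence. This gives the energy bound.

Outside the discs $B(z_j,60)$, the difference $v^{\zeta'}-v^z$ is smooth and single-valued. So the points there are labelled by $Y_n$, with $w=O(1)$, $Dw=O(1/n)$ and $Dw\in\ell^2$. A bounded translation makes $w(p_n)=0$.
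\end{proof}

Apply the lemma to $X_n^*$ and its two rotations, with $\zeta'=z$, a suitable $s\in(25,35)$, and any admissible $\beta'$. We obtain the upper bound.

\begin{proposition}\label{upper}
There are $X_n\in\cC_n$ such that
\begin{equation}\label{ub}
E(X_n)\le3m(n)+C.
\end{equation}
\end{proposition}

\section{Further properties of minimizers and lower bound}

\begin{proposition}\label{struct}
Let $X_n\in\cC_n$ satisfy \eqref{ub}. Along a subsequence there are $\zeta_j\in\bar B(z_j,104)$ such that:
\begin{enumerate}
\item[(i)] The rescaled energy is unbounded near each $\zeta_j$, and for $s<1/2$ we have $\limsup E_{X_n}(n\Omega_s(\zeta))\lesssim\log(1/s)$.
\item[(ii)] Away from the $\zeta_j$, the sets $X_n$ have a limit strain $\beta=\beta^\zeta+\nabla\tau$, and $\int_{\Omega_s(\zeta)}|\nabla\tau|^2\lesssim\log(1/s)$.
\item[(iii)] $|k_j|/n\to|b_j\times(\zeta_j-z_j)|$.
\end{enumerate}
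\end{proposition}

\begin{proof}
\step{1}{Charged rings.}
Call $x$ \emph{$r$-heavy} if $E_{X_n}(B(x,r))>M_0$. Call a dyadic scale $r\in[n^{1/4},n/1000]$ \emph{branching} if there are two $r$-heavy points at a distance between $10r$ and $1000r$.

Suppose that $r$ is not branching. The heavy points then form clusters of diameter at most $10r$, at mutual distance at least $1000r$. Choose a point in each cluster. The annulus of radii $20r$ and $40r$ around it is covered by $10^4$ discs of radius $r$ whose centers are not heavy, so it is a ring. Consider the clusters that meet $B(nz_j,103n)$, and repair the irregular points outside them. The holonomy around $\partial B(nz_j,105n)$ is a product of conjugates of the holonomies of their rings. Hence, for each $j$, one of these rings is charged.

Next, $J$ branching scales whose successive ratios are at least $2^{10}$ yield $J+1$ heavy discs, separated by at least the smallest of these scales. To see this, go from large scales to small ones. The new pair of discs comes within the new scale of at most one old disc. We discard that disc and add the pair.

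\step{2}{Proof of (i).}
Let $t\in[n^{-1/2},10^{-3}]$ be dyadic. Since $E(X_n)\le3C_*\log n+C$ and $M_0=200C_*$, Step 1 shows that some scale in $[n^{1/4},tn]$ is not branching. Let $r=2^{-J}tn$ be the largest one. Let $G_t$ be the union of three discs of radius $40r$ bounding charged rings, one for each $j$.

Each of these discs has energy at least $m(r)$, because $\de_{X_n}\lesssim\log n$. The branching scales between $2^{10}r$ and $tn$ give at least $J/10-C$ disjoint heavy discs, and each disc of $G_t$ meets at most one of them. By \eqref{ub} and \eqref{record},
$$M_0(J/10-C)\le E_{X_n}(\R^2\setminus G_t)\le C+6C_*\log(2^J/t).$$
It follows that $J\lesssim\log(1/t)$, and
\begin{equation}\label{Gt}
E_{X_n}(\R^2\setminus G_t)\lesssim\log(1/t).
\end{equation}

The energy of each disc of $G_t$ tends to infinity. Otherwise Lemma \ref{repair} would make its holonomy trivial. So for fixed $t,t'$ and large $n$, the $j$-th discs of $G_t$ and $G_{t'}$ intersect. Along a diagonal subsequence, their rescaled centers converge, as $n\to\infty$ and then $t\to0$, to a point $\zeta_j$. This proves (i).

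\step{3}{Proof of (ii).}
Far from the cores, normalize the developing map by $\phi_n(p+w(p))=p-v^z(p/n)$. By (i) and \eqref{korn}, $Dw$ is bounded in $\ell^2$ outside the discs $B(nz_j,105n)$. Hence $\nabla\phi_n-\mathrm{Id}$ is bounded in $L^2$ there. By \eqref{FJM} on overlapping discs, it is bounded in $L^2(n\Omega_s(\zeta))$ for each $s$.

We obtain a limit strain $\beta$ with the same periods as $\beta^\zeta$, so $\beta=\beta^\zeta+\nabla\tau$. Korn's inequality
\begin{equation}\label{korn2}
\int_{\Omega_s(\zeta)}|\nabla\tau|^2\lesssim\int_{\Omega_s(\zeta)}Q(\nabla\tau)
\end{equation}
holds uniformly in $s$, as one sees by extending $\tau$ into the three discs. Together with \eqref{lsc}, \eqref{renorm} and (i), it gives (ii). In particular $\tau\in W^{1,1}_{loc}(\R^2)$.

\step{4}{Proof of (iii).}
We first claim that for $\chi\in C_c^\infty(\R^2)$,
\begin{equation}\label{count}
\frac1n\int\chi(x/n)\,d(\nu_{X_n}-1)\to-\int\chi\tr\beta.
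\end{equation}
Suppose that $\chi$ vanishes near the $\zeta_j$. There are boundedly many repairs in its support. Every other vertex belongs to six triangles, and $\int\det\nabla\phi_n=1/2$ on each triangle. The trapezoidal rule gives
$$\sum_{p\in X_n}\chi(p/n)=\int\chi(x/n)\det\nabla\phi_n+O(1),$$
and \eqref{count} follows by expanding the determinant.

Now suppose that $|\chi|\le1$ and that $\chi$ is supported in $B(\zeta_j,s)$. Since $\kappa$ is radial, convolution with $\kappa/\hat\kappa(0)$ changes $\chi(\cdot/n)$ by $O(n^{-2})$. So the left side of \eqref{count} is at most
$$\frac Cn\int_{B(n\zeta_j,sn)}|\kappa*(\nu_{X_n}-1)|+o(1).$$
Split this integral according to the sets $G_{2t}\setminus G_t$, and use \eqref{Gt} with the Cauchy-Schwarz inequality. The smallest $G_t$ has area $O(n)$ and contributes $o(1)$. The result is $O(s\sqrt{\log(1/s)})+o(1)$, which proves the claim. The claim also holds for $X_n^0$, with $\beta^z$ in place of $\beta$.

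Take $\chi=1$ on $B(z_j,106)$, with support in $B(z_j,110)$. By \eqref{korn} and the discrete Sobolev inequality, $|w|\lesssim\log n$ on $B(0,10Ln)$. Hence
$$\int\chi(x/n)\,d(\nu_{X_n}-\nu_{X_n^0})=k_j+\frac1n\sum_{p\in Y_n}\nabla\chi(p/n)\cdot w(p)+o(n).$$
On the support of $\nabla\chi$, the map $w(n\,\cdot)$ converges, up to constants of size $O(\log n)$, to $w_\infty=v^\zeta-v^z+\tau$. These constants contribute $o(n)$. Thus
$$\frac{k_j}n\to-\int\chi\tr(\beta-\beta^z)-\int\nabla\chi\cdot w_\infty.$$
The function $w_\infty$ has gradient $\beta-\beta^z$ off the segment $[z_j,\zeta_j]$, and it jumps by $b_j$ across this segment. By the divergence theorem the limit is $\pm b_j\times(\zeta_j-z_j)$.
\end{proof}

\begin{proposition}\label{interior}
For large $n$, every minimizer of $\mathcal F_n$ over $\cC_n$ satisfies $|Dw|\le\delta/2$ and $Z_j\subset B(nz_j,100.5\,n)$.
\end{proposition}

\begin{proof}
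Let $X_n$ be minimizers. It suffices to prove the conclusion along a subsequence of any given subsequence. By Propositions \ref{upper} and \ref{struct}(iii), $\min\mathcal F_n\le3m(n)+C$. So Proposition \ref{struct} applies to $X_n$. Write $\Omega_s=\Omega_s(\zeta)$ and put
\begin{gather*}
g(s)=\int_{\Omega_s}|\nabla\tau|^2,\qquad g_1(s)=g(s)-g(2s),\\
D(s)=\lim_nE_{X_n}(n\Omega_s)-\int_{\Omega_s}Q(\beta).
\end{gather*}
Along a subsequence, the limit exists for all but countably many $s$. By \eqref{lsc}, $D$ is nonnegative and nonincreasing.

\step{1}{Moving the cores.}
Let $\zeta'$ be a minimizer in Lemma \ref{pinwheel}. On the annulus $s/2<|x-\zeta'_j|<2s$, let $\tau_j$ be the primitive with mean zero of $\beta(\cdot+\zeta_j-\zeta_j')-\beta^{\zeta'}$. It is a translate of $\tau$ plus a function with bounded gradient. Let $\chi_j$ be a cutoff equal to $1$ on $B(\zeta_j',3s/2)$ and to $0$ outside $B(\zeta_j',2s)$. Put $\beta'=\beta^{\zeta'}+\sum\nabla(\chi_j\tau_j)$. The $L^2$ norm of $\beta^{\zeta'}$ on these annuli is bounded. Poincar\'e's inequality therefore gives
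$$\int_{\Omega_s(\zeta')}Q(\beta')\le\int_{\Omega_s(\zeta')}Q(\beta^{\zeta'})+C\big(\sqrt{g_1(s)}+g_1(s)+s\big).$$
Similarly, we test the equation of $\beta^\zeta$ with $\tau$ cut off to a constant near each $\zeta_j$. This shows that $\int_{\Omega_s}Q(\beta^\zeta,\nabla\tau)=O(\sqrt{g_1(s)})$.

Apply Lemma \ref{glue} to the three cores of $X_n$ and to $\beta'$. The competitors satisfy \eqref{ub}, and their energy is bounded away from the points $\zeta_j'$. Their penalty is thus computed by Proposition \ref{struct}(iii) with $\zeta'$ in place of $\zeta$. From minimality, \eqref{renorm} and \eqref{korn2} we obtain, as $s\to0$,
\begin{equation}\label{compare}
cg(s)+D(s)+\cW_0(\zeta)-\cW_0(\zeta')\le C\big(\sqrt{g_1(s)}+g_1(s)\big)+o(1).
\end{equation}

\step{2}{No constraint is active.}
By \eqref{compare}, $g(s)\le C+Cg_1(s)$, that is $g(2s)\le(1-1/C)g(s)+1$. Since $g(s)\lesssim\log(1/s)$, iteration shows that $g$ is bounded. So $g_1(s)\to0$. Returning to \eqref{compare}, we find that $\tau$ is constant, that $D=0$, and that $\zeta$ minimizes $\cW_0$. By Lemma \ref{pinwheel}, $\zeta_j\in B(z_j,1)$.

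The identity $D=0$ means that $\mathfrak m=Q(\beta^\zeta)dx$ and that no energy escapes to infinity. Hence $\de_{X_n}\to0$ uniformly outside the discs $B(nz_j,2n)$. By \eqref{FJM} on small discs and the weak convergence of $\nabla v_n$, the measure $\tilde{\mathfrak m}$ has no atoms either. Together with \eqref{korn} near infinity, this gives $\sup|Dw|\to0$.

Finally, a point of $Z_j$ outside $B(nz_j,100.5\,n)$ would lie in a triangle of $(\mathrm{id}+w)(Y_n)$. It would be within $0.7a$ of a vertex, which contradicts $\de_{X_n}\to0$.
\end{proof}

Fix such an $n$, and fix the numbers $k_j$ of one minimizer. Outside a disc of large radius $R_0$, the map $v^z$ is single-valued, so the points there can be labelled by $\La\setminus\cB$, where $\cB=\La\cap B(0,R_0)$. Choose $p_0\in\La\setminus\cB$ adjacent to $\cB$. For $u:\La\setminus\cB\to\R^2$ and $Z\in(\R^2)^{n_0}$ write
$$X(u,Z)=(\mathrm{id}+u)(\La\setminus\cB)\cup(u(p_0)+Z),$$
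where $n_0$ is the number of remaining points. We consider $u$ modulo constants, with the norm $\|Du\|_{\ell^2}$. Let $\cM$ be the set of pairs that describe minimizers with the given $k_j$, up to translation. Proposition \ref{interior} then takes the following form.

\begin{corollary}\label{defect}
For every small $\delta>0$ there are $R_0,n_0,E_*$ and a nonempty set $\cM$ of pairs $(u,Z)$, compact for pointwise convergence, such that:
\begin{enumerate}
\item[(i)] On $\cM$ we have $Du\in\ell^2$, $|Du|\le\delta$, $Z\subset B(0,2R_0)$ and $E(X(u,Z))=E_*$.
\item[(ii)] For every pair within a fixed distance of $\cM$ we have $E(X(u,Z))\geq E_*$, with equality only on $\cM$. Moreover $X(u,Z)$ has an irregular point in $B(u(p_0),2R_0)$.
\end{enumerate}
\end{corollary}

\section{A positive density of defects}

We identify $\La$ with $\mathbb Z^2$, and let $Du$ denote the two coordinate differences. Each $D_hu(p)=u(p+h)-u(p)$ is written as a sum along a fixed shortest path, so that the functionals below are functions of $Du$. Norms without a subscript are $\ell^2$ norms.

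A small number $\eta$, depending only on $\lambda$, will be fixed in the proof of Proposition \ref{apriori}. The constants $C,c$ depend only on $\lambda$. The constants $C_0,C_1$ may also depend on $\eta$ and on the defect, but not on the sizes $d$ and $K$ introduced below. The values of $C,c,C_1$ may change from line to line.

\subsection{A truncated energy}

Let $\theta$ be a smooth cutoff equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. Let $r_h(\xi)$ be $\theta(\xi/(\delta_1|h|))$ times the remainder in the second order Taylor expansion of $U(h+\xi)$ at $\xi=0$. Put
$$\cQ(u)=\frac12\sum_p\sum_{h\neq0}\nabla^2U(h)[D_hu(p)]^2,\qquad R_p(u)=\sum_{h\neq0}r_h(D_hu(p)).$$
Expanding \eqref{split} to second order shows that $\cQ$ controls the elongations of the nearest-neighbor edges. By Korn's inequality,
\begin{equation}\label{phonon}
\cQ(v)\geq c\|Dv\|^2\qquad\text{for $v$ periodic or finitely supported}.
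\end{equation}
The function $R_p$ vanishes to second order at $0$. We choose $\delta_1$ so small that everywhere
\begin{equation}\label{smallR}
\Big|\frac{\partial^2R_p}{\partial Du(p')\,\partial Du(p'')}\Big|\le\eta\,e^{-c|p'-p|-c|p''-p|}.
\end{equation}
We then take the defect of Corollary \ref{defect} with $\delta\ll\delta_1$.

It is convenient to keep auxiliary values of $u$ on $\cB$. Let $\mathsf Eu$ be a linear extension to $\cB$ of the values of $u$ on $B(0,2R_0)\setminus\cB$. We choose it to preserve constants and to increase $\sup|Du|$ by at most an absolute factor. The elements of $\cM$ are extended in this way.

Let $R_1\gg R_0$. The \emph{near data} of $(u,Z)$ are $Z$ and the values of $u-u(p_0)$ in $B(0,R_1)$. Those of $\cM$ form a compact set $\cK$. Put $y_p=p+u(p)-u(p_0)$ for $|p|\le R_1$. For $|p|>R_1$, truncate the displacement $\xi=u(p)-u(p_0)$ in this formula to $\xi\,\theta(10\xi/|p|)$. Define
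\begin{multline*}
I(u,Z)=\sum_{x\neq x'\in Z}U(x-x')+2\sum_{x\in Z,\ p\notin\cB}U(x-y_p)\\
-\sum_{p\neq p'\in\cB}U(y_p-y_{p'})-2\sum_{p\in\cB,\ p'\notin\cB}U(y_p-y_{p'})+\sum_{p\in\cB}|u(p)-\mathsf Eu(p)|^2.
\end{multline*}
The first four terms give the cost of replacing the sites of $\cB$ by $Z$. The last term fixes the auxiliary values. Let $0\le\chi\le1$ be a smooth function of the near data, equal to $1$ near $\cK$ and supported in a small neighborhood of $\cK$. With a large constant $M_1$, put
$$F(u,Z)=\chi I+(1-\chi)M_1.$$

\begin{lemma}\label{single}
For suitable $R_1,\chi,M_1$, the minimizers of $\cQ+\sum_pR_p+F$ among all $(u,Z)$ with $Du\in\ell^2$ are the elements of $\cM$.
\end{lemma}

\begin{proof}
When no truncation is active, $\cQ+\sum R_p+I$ equals $E(X(u,Z))$, plus the last term of $I$, plus a constant. For finitely supported $u$ this follows from \eqref{split} on large tori. It extends by continuity, since in two dimensions such $u$ are dense for the norm $\|Du\|$.

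For $R_1$ large, this functional is uniformly convex in the values of $u$ outside $B(0,R_1)$. This follows from \eqref{phonon}, \eqref{smallR} and the exponential decay of $U$. The elements of $\cM$ are critical points of it. So if the near data are within $t$ of $\cK$, the minimizer in the remaining variables is within $C_1t$ of $\cM$. For small $t$ it is untruncated, and Corollary \ref{defect}(ii) applies.

Thus, on the support of $\chi$, the functional $\cQ+\sum R_p+I$ is minimized exactly on $\cM$. Take $M_1$ larger than this minimum and than the supremum of $I$ on that support. Since $\cQ+\sum R_p\geq0$, the lemma follows.
\end{proof}

\subsection{Choice of the patterns and of the torus}

Let $d$ be a large multiple of $8$. Divide $\mathbb Z^2/2^Kd\,\mathbb Z^2$ into $4^K$ square \emph{cells} of side $d$. A \emph{pattern} selects in each cell one of two sites, the center plus or minus $(d/8,0)$. At each selected site $z$ we put a translate of $F$, with its own variable $Z_z$.

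For each ordered pair $z\neq z'$ we also add the $U$-interaction of two signed measures: the points of $Z_z$ minus the displaced sites of $z+\cB$, and likewise at $z'$. This interaction is multiplied by $\chi_z\chi_{z'}$, and the relative displacement of the two defects is truncated as above. Let $F_z$ be the sum of the terms attached to $z$. There is $C_0$ such that:
\begin{enumerate}
\item[(F1)] $|F_z|\le C_0$. Its first and second derivatives in $Du$ are bounded by $C_0$, with a factor $e^{-c|p-z|}$ for each variable $Du(p)$.
\item[(F2)] Changing or removing the defect at $z'$ changes $F_z$ and its gradient by at most $C_0e^{-c|z-z'|}$.
\end{enumerate}
We assume that $d$ is large in terms of $C_0$ and $\eta$.

For $\alpha\in\R^{2\times2}$ let $\bar\alpha(p)=\alpha p/d$. For periodic $v$ define
$$\cJ(\alpha,v,Z)=\cQ(v)+\sum_pR_p(\bar\alpha+v)+\sum_zF_z(\bar\alpha+v,Z),\qquad W(\alpha)=4^{-K}\min_{v,Z}\cJ.$$
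The displacement $u=\bar\alpha+v$ and the $Z_z$ describe a configuration $X$ of
\begin{equation}\label{N}
N=4^K(d^2+n_0-\#\cB)
\end{equation}
points on the torus with period lattice $(\mathrm{id}+\bar\alpha)(2^Kd\La)$. If no truncation is active and all $\chi_z=1$, then
\begin{equation}\label{JH}
\cJ=2H(X)+\sum_z\sum_{z+\cB}|u-\mathsf Eu|^2+\mathrm{const}(\alpha,d,K).
\end{equation}

In the rest of this section distances are measured in units of $d$. A \emph{block} $q$ of level $k\le K$ is a dyadic square of side $\ell=2^k$ cells. Let $q^\circ$ be its part at distance more than $\sqrt\ell$ from its boundary; this may be empty. For $w$ supported in $q^\circ$, define on the infinite lattice, with only the defects of $q^\circ$ present,
$$J_q(\alpha,w,Z)=\cQ(w)+\sum_{p\in q}R_p(\bar\alpha+w)+\sum_{z\in q^\circ}F_z(\bar\alpha+w,Z),$$
and $W_q(\alpha)=\ell^{-2}\min_{w,Z}J_q$. By \eqref{phonon}, \eqref{smallR} and (F1),
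\begin{equation}\label{Wbounds}
|W_q(\alpha)|\le C\eta|\alpha|^2+C_0,\qquad|\partial_\alpha^2J_q|\le C\eta\,\ell^2.
\end{equation}
The minimizers satisfy $\|Dw\|^2\le C_1\ell^2(1+|\alpha|^2)$. The same bounds hold for $W$ and $\cJ$, with $\ell=2^K$.

Let $\mathbb B=\{\alpha:\sqrt\eta\,|\alpha|^2\le4C_0\}$. By \eqref{Wbounds} the functions $W_q$ and $W$ are semiconcave and locally bounded, hence uniformly Lipschitz on $\mathbb B$.

\begin{lemma}\label{select}
For $K\geq K_0$, with $K_0$ independent of $d$, there is a set $\mathcal P$ of at least $2^{4^K/2}$ patterns with the following property. For any two blocks $q,q'$ of the same side $\ell$, taken from patterns of $\mathcal P$,
\begin{equation}\label{pigeon}
|W_q-W_{q'}|\le C_1\ell^{-1/5}\quad\text{on }\mathbb B.
\end{equation}
The functions $W$ of any two patterns of $\mathcal P$ differ by at most $2^{-K/5}$ on $\mathbb B$.
\end{lemma}

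\begin{proof}
We define sets $\mathcal P_k$ of patterns on a block of level $k$. For $k<K_0$ take all patterns; then \eqref{pigeon} holds if $C_1$ is large. For $k\geq K_0$ consider all $2\times2$ arrays of elements of $\mathcal P_{k-1}$. A bounded family of Lipschitz functions on $\mathbb B\subset\R^4$ splits into at most $\exp(C_1\ell^{4/5})$ classes of diameter $\ell^{-1/5}$, with $C_1$ independent of $K_0$. Let $\mathcal P_k$ be a largest class for $W_q$. At level $K$, classify by $W$ as well. Then
$$4^{-k}\log\#\mathcal P_k\geq4^{-(k-1)}\log\#\mathcal P_{k-1}-C_12^{-6k/5}.$$
The total loss is less than $\frac12\log2$ if $K_0$ is large.
\end{proof}

Fix one pattern of $\mathcal P$. For it, let $\alpha_0$ minimize $W(\alpha)+\sqrt\eta\,|\alpha|^2$, and let $W_*$ be the minimum. By \eqref{Wbounds}, $W_*\le C_0$ and $\alpha_0\in\mathbb B$. We use this $\alpha_0$, hence the same torus, for all patterns of $\mathcal P$.

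\subsection{A uniform bound on the strain}

Put $\gamma=9/10$. For periodic $v$, let $v_{\mathsf c}$ be its average on the cell $\mathsf c$, and set
$$\Theta(v)=\max_{\mathsf c}\|Dv\|_{\ell^2(\mathsf c)}+\max_{\mathsf c\neq\mathsf c'}\frac{|v_{\mathsf c}-v_{\mathsf c'}|}{|\mathsf c-\mathsf c'|^\gamma}.$$

\begin{lemma}\label{linear}
Suppose that $\cQ'(v)+D^*\Pi=0$ on the discrete torus. Suppose also that $\|\Pi\|_{\ell^2(\mathsf c)}\le\Xi$ for every cell, and $|d^{-1}\sum_q\Pi|\le\Xi\,\ell^{1+\gamma}$ for every block. Then $\Theta(v)\le C\,\Xi$.
\end{lemma}

\begin{proof}
Let $\Psi$ satisfy $d|\Psi|+\ell d^2|D\Psi|\le1$ on a block $q$. Write $\Psi$ as a telescoping sum of its averages over sub-blocks. This gives
\begin{equation}\label{pair}
\Big|\sum_q\Psi\Pi\Big|\le C\,\Xi\sum_{2^j\le\ell}\frac{2^j}\ell\Big(\frac\ell{2^j}\Big)^22^{j(1+\gamma)}\le C\,\Xi\,\ell^{1+\gamma}.
\end{equation}
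The symbol of $\cQ'$ is smooth, and by \eqref{phonon} it is comparable to that of the discrete Laplacian. A dyadic decomposition in frequency shows that its periodic Green function obeys $|D^jG(p)|\le C(1+|p|)^{-j}$ for $j=1,2,3$. Here $|p|$ is the distance on the torus in lattice units.

Let $\mathsf c,\mathsf c'$ be cells at distance $r$. Partition the torus into blocks whose side is comparable to $1+\dist(\cdot,\mathsf c\cup\mathsf c')$. There are boundedly many of each size. The kernel representing $v_{\mathsf c}-v_{\mathsf c'}$ is a difference of averages of $DG$. On a block of side $\ell$ it satisfies the hypothesis of \eqref{pair} with a factor $C\ell^{-1}\min(1,r/\ell)$. On the cells next to $\mathsf c$ or $\mathsf c'$ we only use that it is $O(1/d)$. Summing over $\ell$ gives $|v_{\mathsf c}-v_{\mathsf c'}|\le C\,\Xi\,r^\gamma$.

For $Dv$ on $\mathsf c$, the nearby cells contribute $C\,\Xi$ in $\ell^2$, by Plancherel's theorem. By \eqref{pair}, the other blocks contribute at most $C\,\Xi\,d^{-1}\sum_\ell\ell^{\gamma-1}$ pointwise.
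\end{proof}

\begin{proposition}\label{apriori}
If $\eta$ is small, then for each pattern of $\mathcal P$, each minimizer $(v,Z)$ of $\cJ(\alpha_0,\cdot)$ satisfies $\Theta(v)\le C_1$.
\end{proposition}

\begin{proof}
Write $\Theta=\Theta(v)$, which is finite. Fix a level, with side $\ell$. We denote by $\Delta$ any quantity of the form $(C\Theta^2+C_1)\ell^{-1/5}$. Note that $\ell^2\Delta=(C\Theta^2+C_1)\ell^{2\gamma}$, and that $\ell^{3/2}\le\ell^{2\gamma}$.

\step{1}{Lower bound for the blocks.}
Let $w_q$ be supported in $q^\circ$ for each $q$, and let $\alpha\in\mathbb B$. Then
\begin{equation}\label{tile}
\Big|\cJ\Big(\alpha,\sum_qw_q,Z\Big)-\sum_qJ_q(\alpha,w_q,Z)\Big|\le\sum_q\big(C_1\ell^{3/2}+\ell^{-2}\|Dw_q\|^2\big).
\end{equation}
Indeed, each collar $q\setminus q^\circ$ contains $O(\ell^{3/2})$ defects, which are handled by (F1) and (F2). All other discrepancies come from interactions across a collar, and carry a factor $e^{-cd\sqrt\ell}$.

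For the same reason, let $w$ be supported in $q^\circ$ and let $v'$ vanish on $q$. Then $\cJ(\alpha,w+v',Z)-J_q(\alpha,w,Z)$ is independent of $w$ and of $(Z_z)_{z\in q^\circ}$, up to an error
\begin{equation}\label{tile2}
C_1\ell^{3/2}+\ell^{-2}\big(\|Dw\|^2+\max_{\mathsf c}\|Dv'\|^2_{\ell^2(\mathsf c)}\big).
\end{equation}

Insert the minimizers of the blocks in \eqref{tile} and use \eqref{pigeon}. We get $W\le W_q+C_1\ell^{-1/5}$ on $\mathbb B$, for every $q$. Hence
\begin{equation}\label{parab}
W_q(\alpha)+\sqrt\eta\,|\alpha|^2\geq W_*-C_1\ell^{-1/5}\qquad\text{for all }\alpha.
\end{equation}
Outside $\mathbb B$ this follows directly from \eqref{Wbounds}.

\step{2}{Cutting the minimizer.}
Let $S$ be the union of the collars and $\rho=\dist(\cdot,S)$. Let $\bar v$ be the piecewise affine interpolation of the cell averages of $v$. Its Lipschitz and $C^\gamma$ seminorms are at most $C\Theta$. Let $\varphi_1(x)$ be the mollification of $\bar v$ at scale $\rho(x)/2$, evaluated at $x$. Then $\varphi_1=\bar v$ on $S$, and $|D\varphi_1|\le C\Theta d^{-1}(1+\rho)^{\gamma-1}$. Put
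$$\varphi=\varphi_1+(1-\rho)_+(v-\bar v).$$
Thus $v-\varphi=\sum_qw_q$, with $w_q$ supported in $q^\circ$ and $\|Dw_q\|^2\le C\Theta^2\ell^2$. By Poincar\'e's inequality on cells, and since $\gamma>1/2$,
\begin{equation}\label{phi}
\|D\varphi\|^2_{\ell^2(q)}\le C\Theta^2(\ell^{3/2}+\ell^{2\gamma})\le C\Theta^2\ell^{2\gamma}.
\end{equation}

We expand $\cJ(\alpha_0,v-\varphi,Z)$ around $v$. The first order term vanishes. The remainders of $\cQ$ and of the $R_p$ add up to at most $C\|D\varphi\|^2$. A defect with $\rho(z)\le3$ gives a remainder at most $CC_0(1+\Theta)\le\Theta^2+C_1$, and there are $O(\ell^{3/2})$ of these per block. Any other defect gives at most $CC_0d^{-2}\Theta^2\rho(z)^{2\gamma-2}$, and $C_0\le d^2$. So the cut costs at most $\ell^2\Delta$ per block.

By \eqref{tile}, the average of the numbers $W_q(\alpha_0)$ is then at most $W(\alpha_0)+\Delta$. By Lemma \ref{select}, for every $q$,
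\begin{equation}\label{eachq}
W_q(\alpha_0)+\sqrt\eta\,|\alpha_0|^2\le W_*+\Delta.
\end{equation}

We can also cut around a single block. Let $\chi_q$ be a cutoff at scale $\ell$, equal to $1$ on the concentric square $2q$ and supported in $3q$. For the three highest levels take $\chi_q\equiv1$. Let $c_q$ be the mean of $\varphi$ on $q$, and put $\varphi_q=\chi_q(\varphi-c_q)$. The same estimates show that replacing $v$ by $v-\varphi_q$ costs at most $\ell^2\Delta$ in total.

Now $v-\varphi_q-c_q=w_q+v'$, with $v'=0$ on $q$. Replace $w_q$ and $(Z_z)_{z\in q^\circ}$ by a minimizer of $J_q(\alpha_0,\cdot)$. The minimality of $(v,Z)$ and \eqref{tile2} give
\begin{equation}\label{localq}
\ell^{-2}J_q(\alpha_0,w_q,Z)\le W_q(\alpha_0)+\Delta.
\end{equation}

\step{3}{Cancellation in each block.}
Consider
$$j(\alpha)=\ell^{-2}J_q(\alpha,w_q,Z)+\sqrt\eta\,|\alpha|^2-W_*.$$
By \eqref{parab}, $j\geq-\Delta$ everywhere. By \eqref{eachq} and \eqref{localq}, $j(\alpha_0)\le\Delta$. By \eqref{Wbounds}, $|\nabla^2j|\le C\sqrt\eta$. Hence $|\nabla j(\alpha_0)|^2\le C\sqrt\eta\,\Delta$, that is
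\begin{equation}\label{grad}
\big|\partial_\alpha J_q(\alpha_0,w_q,Z)+2\sqrt\eta\,\ell^2\alpha_0\big|\le(C\eta^{1/4}\Theta+C_1)\,\ell^{1+\gamma}.
\end{equation}

Let $\Pi_0(p)$ be the derivative of $\sum R_{p'}+\sum F_z$ with respect to $Du(p)$, at the minimizer. We compare $d^{-1}\sum_q\Pi_0$ with $\partial_\alpha J_q(\alpha_0,w_q,Z)$. They differ in three ways.
\begin{itemize}
\item The terms that straddle $\partial q$, and the defects with $\rho(z)\le3$, contribute at most $(C\eta\Theta+C_1)\ell^{3/2}$.
\item Replacing $v$ by $w_q$ in the $R_p$ contributes, apart from such boundary terms, at most $C\eta\,\ell\,\|D\varphi\|_{\ell^2(q)}\le C\eta\Theta\ell^{1+\gamma}$. Here we use \eqref{smallR} and \eqref{phi}.
\item The same replacement in the other $F_z$ contributes at most $CC_0d^{-2}\Theta\sum_z\rho(z)^{\gamma-1}\le C\eta\Theta\ell^{1+\gamma}$.
\end{itemize}

\step{4}{Closing the estimate.}
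Put $\Pi=\Pi_0+2\sqrt\eta\,\alpha_0/d$. Since $D^*$ annihilates constants, the Euler-Lagrange equation reads $\cQ'(v)+D^*\Pi=0$. By \eqref{smallR} and (F1), $\|\Pi\|_{\ell^2(\mathsf c)}\le C\eta\Theta+C_1$ on each cell. Step 3 holds at every level, so Lemma \ref{linear} applies with $\Xi=C\eta^{1/4}\Theta+C_1$. It gives
$$\Theta\le C\eta^{1/4}\Theta+C_1.$$
The constant $C$ depends only on $\lambda$. We fix $\eta$ so that $C\eta^{1/4}\le1/2$.
\end{proof}

\section{Conclusion}

\noindent\underline{Proof of Theorem \ref{main}}

\step{1}{No truncation is active.}
Let $(v,Z)$ be a minimizer as in Proposition \ref{apriori}, and let $u=\bar\alpha_0+v$. Let $d\to\infty$, with arbitrary $K\geq K_0$ and arbitrary patterns of $\mathcal P$, and recenter at arbitrary sites.

The $\ell^2$ norm of $Du$ on discs of radius $d$ lattice units is bounded. So a subsequence converges pointwise, modulo constants, to a limit with $Du\in\ell^2$. At most one defect stays at a finite distance. The limit is minimal under finitely supported changes. By density it minimizes either the functional of Lemma \ref{single} or the uniformly convex functional $\cQ+\sum R_p$. It therefore belongs to $\cM$ or is constant.

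It follows that for large $d$, uniformly in $K$, we have $|Du|\le C\delta$ everywhere, and the near data of every defect are as close as we wish to $\cK$. Hence \eqref{JH} holds in a neighborhood of every minimizer.

\step{2}{Proof of (i).}
For a pattern of $\mathcal P$, let $\cS$ be the set of configurations described by the minimizers of $\cJ(\alpha_0,\cdot)$. It is compact and translation invariant. By \eqref{JH}, $u=\mathsf Eu$ at the auxiliary sites of a minimizer. Every configuration near $\cS$ is described by a nearby pair with the same property. So $H$ is constant on $\cS$ and strictly larger nearby, and $\cS$ is a valley.

Let $X\in\cS$. By Step 1 and Corollary \ref{defect}(ii), the irregular points of $X$ form $4^K$ nonempty clusters of diameter at most $C_1$, one at each defect. The relative position of the clusters of adjacent cells is $z'-z$, up to an error $C\delta d+C_1\ll d$. So $X$ determines a nonconstant pattern up to a translation of the array of cells. We obtain at least $4^{-K}(2^{4^K/2}-2)$ disjoint valleys.

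The density $N/|\T|$ tends to $1$ as $d\to\infty$, uniformly in $K$. We fix $d$ so large that, in the original units, the flux density lies in $I$. By \eqref{N}, this proves (i) for all large $K$, and $N_0$ is chosen accordingly.

\step{3}{Proof of (ii).}
We have $|\nabla r_h(\xi)|\le Ce^{-c|h|}|\xi|^2$. With (F1), this gives $|\partial_\alpha\cJ|\le C_14^K/d$ at a minimizer. For the pattern that defines $\alpha_0$, we get
$$W(\alpha_0)+\sqrt\eta\,|\alpha_0|^2\le W(0)\le W(\alpha_0)+C_1|\alpha_0|/d+C\eta|\alpha_0|^2.$$
Thus $|\alpha_0|\le C_1/d$, and $N/|\T|=1+O(d^{-2})$.

For the triangular lattice of this density, $e_X$ has mass $O(d^{-4})$ per unit area. For $X\in\cS$, Lemma \ref{irreg} gives $e_X(\T)\geq c\,4^K$. Applying \eqref{split} to both,
$$2H(X)-2NH_\triangle\geq(c-C_1d^{-2})\,4^K.$$
This proves (ii), provided $d$ was chosen large enough.

\step{4}{Expansion of $G_\e$.}
We return to the original units and fix $N$ and $\T$. For a configuration $X=\{x_i\}$, let $h_X$ solve $-\Delta h_X+h_X=2\pi\nu_X$ on $\T$. Near $x_i$ we have $h_X=-\log|x-x_i|+a_i+O(|x-x_i|)$, and $\sum a_i-2H(X)$ is $N$ times a universal constant. Let $\gamma_1$ be the core energy of \cite{BBH}, and define $\gamma_0$ by
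$$\mathcal G_\e(X):=\pi N|\log\e|+\pi\sum_ia_i+N\gamma_1=\pi N|\log\e|+2\pi H(X)+N\gamma_0.$$

For the upper bound, take a section with simple zeros exactly at the $x_i$, whose phase $\vartheta$ is $\arg(x-x_i)$ in a trivialization near $x_i$. The connection $A=\nabla\vartheta+\nabla^\perp h_X$ is of class $H^1$ and has curvature $h_X$. Give $\psi$ this phase, with modulus one away from the $x_i$ and the optimal radial profile near them. The usual computation \cite[Chap.~10]{Book} gives $G_\e(\psi,A)\le\mathcal G_\e(X)+o(1)$ and $\mu(\psi,A)\to2\pi\nu_X$.

Conversely, suppose that $G_\e(\psi_\e,A_\e)\lesssim|\log\e|$ and $\mu(\psi_\e,A_\e)\to2\pi\nu_X$. We claim that
\begin{equation}\label{liminf}
G_\e(\psi_\e,A_\e)\geq\mathcal G_\e(X)+o(1).
\end{equation}
Write $h=\curl A_\e$. In $B_i=B(x_i,r)$ choose the gauge $A_\e=\nabla^\perp\xi$ with $\xi=0$ on $\partial B_i$. By \cite{JS}, $\curl(i\psi_\e,\nabla\psi_\e)\to2\pi\delta_{x_i}$ in $(C_0^{0,1/2}(B_i))^*$. So
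$$\Big|\int_{B_i}A_\e\cdot(i\psi_\e,\nabla\psi_\e)\Big|\le(Cr+o(1))\|h\|_{L^2(B_i)}.$$
We combine this with the sharp lower bound without magnetic field \cite{AP}. The energy in $B_i$ is then at least
$$\pi\log\frac r\e+\gamma_1+\frac14\int_{B_i}h^2-Cr^2+o(1).$$

Modify $h_X$ in the discs $B(x_i,2r)$ to a Lipschitz function $h^r$ equal to $a_i-\log r$ on $B_i$, with $\nabla(h^r-h_X)$ bounded outside the $B_i$. Test the vorticity with $h^r$ and use Young's inequality. This shows that the energy outside the $B_i$, plus $\frac14\sum\int_{B_i}h^2$, is at least
$$2\pi\sum_ih^r(x_i)-\frac12\int_\T\big(|\nabla h^r|^2+|h^r|^2\big)-Cr^2\log^2r+o(1).$$
This equals $\pi\sum_i(a_i-\log r)$, up to an error that vanishes as $\e\to0$ and then $r\to0$. Adding the two bounds proves \eqref{liminf}.

\step{5}{Proof of (iii).}
Given a valley $\cS$ and a small $t>0$, minimize $G_\e$ over the set
$$\Big\{(\psi,A):\ \min_{X\in\cS}\|\mu(\psi,A)-2\pi\nu_X\|_{(C^{0,1})^*}\le t\Big\}.$$
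For fixed $\e$, along a weakly convergent sequence of bounded energy in the Coulomb gauge, the vorticities are bounded in $L^1$ and converge as distributions. They therefore converge in this norm, and a minimizer $(\psi_\e,A_\e)$ exists. By Step 4 its energy is at most $\mathcal G_\e(\cS)+o(1)$.

By the compactness theorem for Jacobians (\cite{JS}; see \cite{CDO} for line bundles), the vorticities converge along subsequences to $2\pi\sum d_i\delta_{x_i}$, with $\sum|d_i|\le N$. The total flux gives $\sum d_i=N$. If $t$ is small, the limit is therefore $2\pi\nu_X$ for a configuration $X$ of $N$ distinct points near $\cS$. By \eqref{liminf}, $H(X)\le H(\cS)$, so $X\in\cS$.

Hence the constraint is inactive for small $\e$, and $(\psi_\e,A_\e)$ is a local minimizer of $G_\e$ in $H^1$. The two asymptotic statements in (iii) follow as well. The valleys are disjoint, compact and translation invariant, so for small $\e$ the resulting solutions are pairwise inequivalent. \qed

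\end{document}
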